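\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathtools}
\usepackage{fullpage}
\usepackage[ruled]{algorithm2e}
\usepackage{enumitem}
\usepackage[capitalize,nameinlink]{cleveref}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\offer}{offer}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{An Integrality Gap Above $3$ for Robust Matroid Center with Priorities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\small
Matroid Center has a tight $3$-approximation if outliers are allowed, and also if every point has its own priority radius.
When both features are present, no integrality gap above $3$ was known.
We show that the gap of the natural LP is at least $1+2\tau\approx 3.649$, where $\tau^3=\tau+1$.
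This holds for points on a line, a partition matroid, and three distinct radii, and it persists for the strongest relaxation that convexifies the coverage function and the matroid separately.
The instance encodes a graph without an independent transversal.
We complement it with a $(1+2\sqrt2)\approx 3.829$-approximation for three radii, improving on the previous factor of $5$, and a tight $3$-approximation for radii that are powers of $2$.
\end{abstract}

\section{Introduction}

In Robust Matroid Center, one opens an independent set of centers and has to cover a prescribed weight of points within the smallest possible radius.
Chen, Li, Liang, and Wang~\cite{CLLW16} gave a $7$-approximation, and Anegg, Vargas Koch, and Zenklusen~\cite{AVZ23} a greedy $5$-approximation.
LP-based algorithms achieve the factor $3$~\cite{HPST19,CN19}, which is optimal unless $\mathsf{P}=\mathsf{NP}$~\cite{HS86}.
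The factor $3$ is also the right answer if there are no outliers but every point has its own radius~\cite{Ple87,BCCN22}.
We study the common generalization, introduced by Bajpai, Chakrabarty, Chekuri, and Negahbani~\cite{BCCN22}.

\begin{definition}[Priority Robust Matroid Center]
We are given a finite metric space $(X,d)$, weights $w\colon X\to\mathbb{Z}_{\ge0}$, radii $r\colon X\to\mathbb{R}_{>0}$, a matroid $M=(X,\mathcal{I})$, and a target $m\in\mathbb{Z}_{\ge0}$.\footnote{The matroid is given by an independence oracle. For a function $f$ and a set $U$, we write $f(U)\coloneqq\sum_{u\in U}f(u)$.}
For $C\subseteq X$ and $\sigma\ge0$, let
\[
\cov(C,\sigma)\coloneqq\{v\in X \colon d(v,C)\le \sigma\, r(v)\}.
\]
The \emph{stretch} of $C$ is the smallest $\sigma$ with $w(\cov(C,\sigma))\ge m$. The task is to find a set $C\in\mathcal{I}$ of minimum stretch.
\end{definition}

Let $B_v\coloneqq\{x\in X\colon d(v,x)\le r(v)\}$, and let $P(M)\coloneqq\{y\in\mathbb{R}^X_{\ge0}\colon y(U)\le\rank(U)\ \forall U\subseteq X\}$ be the matroid polytope.
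The natural relaxation for the existence of a solution of stretch $1$ asks for
\begin{equation}\label{eq:lp}
y\in P(M)\quad\text{with}\quad \sum_{v\in X} w(v)\min\{1,y(B_v)\}\ge m .
\end{equation}
Its \emph{integrality gap} is the supremum of the optimal stretch over all instances for which~\eqref{eq:lp} is feasible.

Bajpai et al.~\cite{BCCN22} proved that this gap is at most $9$.
They also obtained the factor $2L-1$ for $L\ge2$ distinct radii, and the factor $(3b-1)/(b-1)$ if all radii are powers of $b$.
For uniform matroids, Chekuri and Song~\cite{CS24} improved the factor $9$ to $1+3\sqrt3$.
Bajpai et al.\ ask for the exact gap in the uniform case. They report that they found no example above $3$, and point out that the natural LP might yield a $3$-approximation.
Since the factor $3$ survives either extension of Matroid Center alone, one may hope that it survives both, for every matroid.

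\paragraph{Our contribution.}
We show that no rounding of~\eqref{eq:lp} can achieve this.
Throughout, $\tau\approx1.3247$ denotes the real root of $\tau^3=\tau+1$.

\begin{theorem}\label{thm:gap}
There is an instance with $X\subseteq\mathbb{R}$, a partition matroid $M$, and three distinct radii such that
\begin{enumerate}[nosep,label=(\roman*)]
\item\label{item:frac} some random set $Y\subseteq X$ has its vector of marginals in $P(M)$ and satisfies $\mathbb{E}[w(\cov(Y,1))]=m$, and
\item\label{item:int} every independent set has stretch at least $1+2\tau\approx3.649$.
\end{enumerate}
\end{theorem}

The marginals $y$ of $Y$ satisfy~\eqref{eq:lp}, because $\Pr[Y\cap B_v\ne\emptyset]\le\min\{1,y(B_v)\}$.
Property~\ref{item:frac} says more: the gap remains if the left-hand side of~\eqref{eq:lp} is replaced by the concave closure of the coverage function.
Hence, no inequality that depends on the metric alone, or on the matroid alone, removes it.
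By linearity of expectation, \Cref{thm:gap} also rules out, for $\sigma<1+2\tau$, any rounding of points $y\in P(M)$ to random independent sets $C$ with $\Pr[d(v,C)\le\sigma r(v)]\ge\min\{1,y(B_v)\}$ for all $v$.
Guarantees of this type are the goal in the lottery model of~\cite{HPST19,BCCN22}.

Our second result shows that the lower bound is within $5\%$ of the truth for three radii. It also shows that a gap above $3$ requires at least three radii, two of which are close to each other.

\begin{theorem}\label{thm:alg}
Let $r_1<\dots<r_L$ be the distinct radii. Given a solution to~\eqref{eq:lp}, one can find, in time polynomial in the input size and $w(X)$, an independent set of stretch at most
\begin{enumerate}[nosep,label=(\roman*)]
\item\label{item:three} $1+2\sqrt2\approx3.829$, if $L=3$, and
\item\label{item:sep} $3$, if $r_{\ell+1}\ge2r_\ell$ for all $\ell\in\{2,\dots,L-1\}$.
\end{enumerate}
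\end{theorem}

For polynomially bounded weights, and in particular for the unit weights of~\cite{BCCN22}, this gives approximation algorithms with the same factors.\footnote{Scale the radii by each positive ratio $d(u,v)/r(v)$, solve~\eqref{eq:lp}, and keep the best solution found. Stretch $0$ is detected by computing a maximum weight independent set.}
The previous factor was $5$, both for three radii and for powers of $2$. The factor in~\ref{item:sep} is optimal by~\cite{HS86}.

The lower bound has the following source.
A stretch of $3$ lets a point rely on a center opened for an overlapping ball that is no larger than its own.
With three suitably spaced radii, the middle ball can rely on the smallest one, but the largest ball can then rely on neither.
It needs a spare center, and the LP reserves exactly enough mass for this spare center.
We use the matroid to make the spare center unavailable whenever it is needed.
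What remains is the problem of finding an independent transversal in a graph of maximum degree $2$ whose vertex classes have size $3$.
Classes of size $4$ would suffice by a theorem of Haxell~\cite{Hax01}, but classes of size $3$ do not~\cite{BES75,ST06}.

The algorithm combines familiar tools.
It filters the smallest balls by their LP coverage as in~\cite{CGK16,HPST19}.
It then raises dual variables as in~\cite{JV01}, treating small radii first as in~\cite{Ple87}.
Independence is maintained by an ascending auction~\cite{Ber88} that evicts the lightest element of a circuit, a rule known from streaming algorithms~\cite{CK15}.

These results do not determine the approximability of the problem.
\Cref{thm:gap} is not a hardness result, and relaxations that couple the metric with the matroid may do better.
It does not apply to uniform matroids, and our two bounds for three radii do not meet.

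\section{Construction}\label{sec:construction}

Let $H$ be the graph on the vertices $1,\dots,12$ that consists of the three cycles $(1,2,3,4)$, $(5,6,7,8)$, and $(9,10,11,12)$. We partition its vertices into
\[
V_1=\{1,3,9\},\qquad V_2=\{2,4,11\},\qquad V_3=\{5,7,10\},\qquad V_4=\{6,8,12\}.
\]
This is the case of degree $2$ of the known extremal examples for independent transversals; see~\cite{ST06}.

\begin{lemma}\label{lem:noIT}
Every vertex set that meets each of $V_1,\dots,V_4$ contains both endpoints of an edge of $H$.
\end{lemma}
\begin{proof}
Suppose that $T$ meets all four classes and contains no edge.
It cannot meet both $\{1,3\}$ and $\{2,4\}$, so it contains $9$ or $11$.
It cannot meet both $\{5,7\}$ and $\{6,8\}$, so it contains $10$ or $12$.
But each of $9$ and $11$ is adjacent to each of $10$ and $12$.
\end{proof}

Color the edges of each cycle alternately with the colors $1$ and $2$.
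For a vertex $v$ and a color $i$, let $\pi_i(v)$ be the neighbor of $v$ along its edge of color $i$.

\paragraph{Points.}
For each of the $12$ edges $e=\{u,v\}$ of $H$, say of color $i$, we place a gadget on the line.
It has a midpoint $z_e$, six points for $v$ to the right of $z_e$, and their mirror images for $u$ to the left of $z_e$.
The right half is as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccccccc}
\text{point} & z_e & a_{v,i} & p_{v,i} & b_{v,i} & q_{v,i} & s_{v,i} & h_{v,i}\\ \hline
\text{distance from $z_e$} & 0 & 1 & 1+\tau & 1+2\tau & 1+2\tau+\tau^2 & 1+2\tau+2\tau^2 & 2+2\tau+2\tau^2\\
\text{radius} & 1 & 1 & \tau & 1 & \tau^2 & 1 & 1\\
\text{weight} & 1 & 0 & 13 & 0 & 13 & 0 & 2
\end{array}
\]
The midpoints of the gadgets are at distinct multiples of $100$.
We call the $72$ points of types $a$, $b$, and $s$ \emph{sites}, and the $48$ points of types $p$ and $q$ \emph{heavy}.
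Among the sites, the balls of $z_e$, $p_{v,i}$, $q_{v,i}$, and $h_{v,i}$ contain, respectively,
\[
\{a_{u,i},a_{v,i}\},\qquad \{a_{v,i},b_{v,i}\},\qquad \{b_{v,i},s_{v,i}\},\qquad \{s_{v,i}\}.
\]

\paragraph{Matroid.}
The partition matroid $M$ forbids all points that are not sites. The sites are partitioned into the following classes:
\begin{enumerate}[nosep,topsep=0.4em,label=(M\arabic*)]
\item\label{M1} $\{b_{v,1}\colon v\in V_j\}$ with capacity $2$, for $j\in\{1,2,3,4\}$;
\item\label{M2} $\{a_{v,1},b_{v,2}\}$ with capacity $1$, for each vertex $v$;
\item\label{M3} $\{a_{v,2},\,s_{\pi_1(v),1},\,s_{\pi_2(v),2}\}$ with capacity $1$, for each vertex $v$.
\end{enumerate}
Finally, the target is $m\coloneqq 48\cdot13+24=648$.\footnote{The weights are inessential. Multiply them and $m$ by $73$, give each site weight $1$, and replace every weighted point by co-located copies. The proof below shows that a set of smaller stretch covers at most $73\cdot647+72<73\cdot648$ points.}

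\section{Analysis of the construction}\label{sec:gapAnalysis}

We start with the fractional solution.

\begin{proof}[Proof of \Cref{thm:gap}\ref{item:frac}]
In the gadget of an edge $\{u,v\}$ of color $i$, choose one of the sets
\[
\{b_{u,i},b_{v,i}\},\qquad \{a_{u,i},s_{u,i},b_{v,i}\},\qquad \{a_{v,i},s_{v,i},b_{u,i}\}
\]
uniformly at random, and let $Y$ be the union of the chosen sets.
Sites of types $a$ and $s$ have marginal $1/3$, and sites of type $b$ have marginal $2/3$.
The marginals in each class of $M$ thus sum to its capacity, so they lie in $P(M)$.

At stretch $1$, the set $Y$ always covers all heavy points.
It covers each of the $12$ midpoints with probability $2/3$, and each of the $24$ points of type $h$ with probability $1/3$.
The expected covered weight is $48\cdot13+8+16=m$.
\end{proof}

For part~\ref{item:int}, fix $\sigma<1+2\tau$ and $C\in\mathcal{I}$. We say that a point is \emph{covered} if it lies in $\cov(C,\sigma)$, and we have to show that the covered weight is at most $647$.
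The next lemma lists the ways in which a point can be covered. It is the only place where the value of $\tau$ matters.

\begin{lemma}\label{lem:reach}
Let $e=\{u,v\}$ be an edge of color $i$.
\begin{enumerate}[nosep,topsep=0.2em,label=(\roman*)]
\item If $z_e$ is covered, then $C$ meets $\{a_{u,i},a_{v,i}\}$.
\item If $h_{v,i}$ is covered, then $s_{v,i}\in C$.
\item\label{item:p} If $p_{v,i}$ is covered, then $C$ meets $\{a_{u,i},a_{v,i},b_{v,i}\}$.
\item\label{item:q} If $q_{v,i}$ is covered, then $C$ meets $\{a_{v,i},b_{v,i},s_{v,i}\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
No point is covered from another gadget. Within a gadget, it suffices to check the nearest unlisted site on either side. The ratios of distance to radius are
\begin{gather*}
d(z_e,b_{u,i})=d(z_e,b_{v,i})=1+2\tau,\qquad d(h_{v,i},b_{v,i})=1+2\tau^2,\\
\frac{d(p_{v,i},s_{v,i})}{\tau}=1+2\tau,\qquad
\frac{d(p_{v,i},b_{u,i})}{\tau}=3+\frac2\tau>4,\qquad
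\frac{d(q_{v,i},a_{u,i})}{\tau^2}=1+\frac{2(\tau+1)}{\tau^2}=1+2\tau,
\end{gather*}
where the last equality uses $\tau^3=\tau+1$. All of them exceed $\sigma$.
\end{proof}

Suppose that both heavy points $p_{v,i}$ and $q_{v,i}$ are covered while $b_{v,i}\notin C$.
By~\ref{item:p} and~\ref{item:q}, either $a_{v,i}\in C$, or $C$ contains both $a_{u,i}$ and the spare site $s_{v,i}$.
The matroid is designed to exclude the second option.

\begin{lemma}\label{lem:noSpare}
If all heavy points are covered, then, for every vertex $v$,
\[
b_{v,1}\notin C\ \Longrightarrow\ a_{v,1}\in C\ \Longrightarrow\ a_{v,2}\in C .
\]
\end{lemma}
\begin{proof}
We first prove the second implication, for all vertices.
Let $a_{v,1}\in C$, so that $b_{v,2}\notin C$ by~\ref{M2}.
If $a_{v,2}\notin C$, then $C$ contains $a_{u,2}$ and $s_{v,2}$, where $u=\pi_2(v)$.
Both sites lie in the class~\ref{M3} of $u$, a contradiction.

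For the first implication, let $b_{v,1}\notin C$.
If $a_{v,1}\notin C$, then $C$ contains $a_{u,1}$ and $s_{v,1}$, where $u=\pi_1(v)$.
The second implication, applied to $u$, gives $a_{u,2}\in C$.
Again, $a_{u,2}$ and $s_{v,1}$ both lie in the class~\ref{M3} of $u$, a contradiction.
\end{proof}

\begin{proof}[Proof of \Cref{thm:gap}\ref{item:int}]
For $i\in\{1,2\}$, let $T_i\coloneqq\{v\colon a_{v,i}\in C\}$.
By~\ref{M3}, the set $C$ contains at most $12-|T_2|$ sites of type $s$.
Hence, by \Cref{lem:reach}, the covered points of type $h$ have total weight at most $24-2|T_2|$.

\medskip
\noindent\emph{Case 1:} Some heavy point is not covered.

The covered weight is then at most $47\cdot13+12+24=647$.

\medskip
\noindent\emph{Case 2:} All heavy points are covered.

By~\ref{M1}, every class $V_j$ has a vertex $v$ with $b_{v,1}\notin C$.
\Cref{lem:noSpare} thus shows that $T_1$ meets every class and that $T_1\subseteq T_2$.
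By \Cref{lem:noIT}, both endpoints of some edge $\{u,v\}$ lie in $T_1$, and hence also in $T_2$.
If this edge has color $i$, then $C$ contains both $a_{u,i}$ and $a_{v,i}$, which belong to the same gadget.
A midpoint can only be covered by a site of type $a$ in its own gadget.
The number of covered midpoints is therefore at most $|T_1|+|T_2|-1\le2|T_2|-1$, and the covered weight is at most
\[
48\cdot13+(2|T_2|-1)+(24-2|T_2|)=647. \qedhere
\]
\end{proof}

Taking many distant copies of the instance gives arbitrarily large instances in which every independent set covers at most $(1-\frac1{648})m$ at stretch below $1+2\tau$.
Thus, the gap also persists if a sufficiently small constant fraction of the target may be missed.

\section{Algorithm}\label{sec:algorithm}

We now turn to \Cref{thm:alg}. Fix a solution $y$ to~\eqref{eq:lp}, and let $F\subseteq X$ be the set of points that are not loops of $M$. Note that $y$ vanishes outside of $F$.

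\paragraph{Filtering.}
We scan the points of radius $r_1$ in order of nonincreasing $y(B_v)$.
A point becomes a \emph{representative} if its ball is disjoint from the balls of all earlier representatives.
Otherwise, we move its weight to an earlier representative whose ball meets its own.
Let $V$ consist of the representatives and all points of radius larger than $r_1$, and let $\overline w\colon V\to\mathbb{Z}_{\ge0}$ be the resulting weights.
Weight only moves to balls with at least as much $y$-mass, so
\begin{equation}\label{eq:filtered}
\overline w(V)=w(X)\qquad\text{and}\qquad\sum_{v\in V}\overline w(v)\min\{1,y(B_v)\}\ge m.
\end{equation}

\paragraph{Tolerances.}
We assign a \emph{tolerance} $D_\ell$ to each radius $r_\ell$, and write $D(v)=D_\ell$ if $r(v)=r_\ell$.
We always set $D_1\coloneqq0$. The other values are:
\begin{itemize}[nosep,topsep=0.4em]
\item in case~\ref{item:three} of \Cref{thm:alg} with $r_3\le\sqrt2\,r_2$, we set $D_2\coloneqq D_3\coloneqq r_3$;
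\item in case~\ref{item:three} with $r_3>\sqrt2\,r_2$, we set $D_2\coloneqq r_2$ and $D_3\coloneqq\max\{r_3,2r_2\}$;
\item in case~\ref{item:sep}, we set $D_\ell\coloneqq r_\ell$ for all $\ell\ge2$.
\end{itemize}
A point $v\in V$ is \emph{served} by a set $S$ if $d(v,S)\le r(v)+2D(v)$.
In case~\ref{item:three} we have $D(v)\le\sqrt2\,r(v)$, and in case~\ref{item:sep} we have $D(v)\le r(v)$.
Moreover, if a representative is served, then every point whose weight was moved to it is within distance $3r_1$ of $S$.
Hence, \Cref{thm:alg} follows from the next statement.

\begin{theorem}\label{thm:serve}
One can find, in time polynomial in the input size and $w(X)$, a set $S\in\mathcal{I}$ such that the points served by $S$ have $\overline w$-weight at least $m$.
\end{theorem}

The procedure is given as \Cref{alg:auction}.
It maintains an independent set $S$ in which each element $x$ carries a positive \emph{bid} $\beta(x)$, and a \emph{budget} $\alpha(v)\in[0,\overline w(v)]$ for each $v\in V$.
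A point offers its budget to all elements of its ball, unless its ball already contains a center:
\[
\offer(x)\coloneqq\sum_{v\in V\colon\, x\in B_v,\ B_v\cap S=\emptyset}\alpha(v)\qquad\text{for }x\in F.
\]
The \emph{price} $\theta(x)$ of $x\in F$ is the bid that has to be beaten to open $x$.
If $x\in S$, then $\theta(x)\coloneqq\beta(x)$.
If $x\notin S$ and $S\cup\{x\}\in\mathcal{I}$, then $\theta(x)\coloneqq0$.
Otherwise, $S\cup\{x\}$ contains a unique circuit, and $\theta(x)$ is the smallest bid among its elements other than $x$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{}
\label{alg:auction}
$S\leftarrow\emptyset$, \ $\alpha\leftarrow0$, \ $\delta\leftarrow1/(\rank(M)+1)$\;
\While{true}{
\uIf{some $x\in F$ has $\offer(x)>\theta(x)$}{
$\beta(x)\leftarrow\offer(x)$ and $S\leftarrow S\cup\{x\}$ \tcp*{insertion}
if $S$ contains a circuit, remove an element of smallest bid on this circuit from $S$\;
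}
\uElseIf{some $v\in V$ is not served by $S$ and has $\alpha(v)<\overline w(v)$}{
choose such a point $v$ of smallest radius\;
$\alpha(v)\leftarrow\alpha(v)+\delta$ \tcp*{raise}
}
\Else{\Return $S$}
}
\end{algorithm}

Ties are broken arbitrarily. Elements of $S$ receive no offers, so an inserted element is new to $S$. It is also not the element that is removed, because its bid exceeds its price.

\section{Analysis of the algorithm}\label{sec:analysis}

We use two standard properties of the prices, whose proofs we recall in \Cref{sec:prices}.

\begin{lemma}\label{lem:prices}
Prices never decrease, and $\sum_{x\in F}y(x)\theta(x)\le\beta(S)$ holds at all times.
\end{lemma}

Next, no point pays for two centers of the current solution.

\begin{lemma}\label{lem:pay}
At all times, $\beta(S)\le\alpha(\{v\in V\colon B_v\cap S\ne\emptyset\})$.
\end{lemma}
\begin{proof}
The bid of $x\in S$ was set at its most recent insertion.
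It is a sum of budgets of points $v$ with $x\in B_v$ whose balls contained no center at that time.
A point $v$ cannot contribute to two elements of $S$, because the earlier one was in $B_v\cap S$ when the later one was inserted.
The claim follows because budgets never decrease.
\end{proof}

All budgets and bids are multiples of $\delta$.
Each insertion increases $\beta(S)$ by at least $\delta$, and $\beta(S)\le w(X)$ by \Cref{lem:pay}.
Each raise increases $\alpha(V)\le w(X)$ by $\delta$.
Hence, \Cref{alg:auction} stops after at most $2w(X)/\delta+1$ iterations.

The tolerances were chosen to have the following property.

\begin{lemma}\label{lem:tolerance}
If $u,v\in V$ are distinct and $B_u\cap B_v\ne\emptyset$, then at least one of the following holds:
\begin{enumerate}[nosep,topsep=0.2em,label=(\alph*)]
\item\label{item:near} $r(v)\le D(u)$;
\item\label{item:far} $r(u)<r(v)$ and $r(u)+D(u)\le D(v)$.
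\end{enumerate}
\end{lemma}
\begin{proof}
We have $D_\ell\ge r_\ell$ for all $\ell\ge2$.
If $r(u)=r_1$, then $r(v)>r_1$, because representatives have disjoint balls. As $D(u)=0$, this gives~\ref{item:far}.
If $r(u)>r_1$ and $r(v)\le r(u)$, then~\ref{item:near} holds.
It remains to consider $r_1<r(u)<r(v)$.
For the first of the three choices of tolerances, we have $r(v)=r_3=D(u)$, which is~\ref{item:near}.
For the other two, we have $r(u)+D(u)=2r(u)\le D(v)$, which is~\ref{item:far}.
\end{proof}

The main step is to show that the final budgets and prices form an almost feasible dual solution, even though centers are opened and closed repeatedly.

\begin{lemma}\label{lem:dual}
At the end of \Cref{alg:auction}, we have $\alpha(\{v\in V\colon x\in B_v\})\le\theta(x)+\delta$ for all $x\in F$.
\end{lemma}
\begin{proof}
Let $A$ be the set of points $v\in V$ that satisfy $x\in B_v$ and have a positive final budget. We may assume $A\ne\emptyset$.
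Consider the last raise of any point in $A$. Let $u$ be the raised point, and let $S'$ be the set of centers at that moment.
We claim that $B_v\cap S'=\emptyset$ for all $v\in A$.
This holds for $v=u$, since $u$ is not served by $S'$.
For $v\ne u$, we apply \Cref{lem:tolerance}.

\medskip
\noindent\emph{Case 1:} $r(v)\le D(u)$.

A center in $B_v$ would be within distance $r(u)+2r(v)\le r(u)+2D(u)$ of $u$, because $x\in B_u\cap B_v$.
It would thus serve $u$, so there is no such center in $S'$.

\medskip
\noindent\emph{Case 2:} $r(u)<r(v)$ and $r(u)+D(u)\le D(v)$.

We show that this case cannot occur.
The point $v$ was raised at some earlier moment, say with set of centers $S''$.
At that moment $\alpha(u)<\overline w(u)$, because $u$ is raised later.
The algorithm chose $v$ although $u$ has a smaller radius, so $u$ was served by $S''$. Hence,
\[
d(v,S'')\le d(v,x)+d(x,u)+d(u,S'')\le r(v)+2r(u)+2D(u)\le r(v)+2D(v).
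\]
So $v$ was served by $S''$ and could not have been raised.

\medskip
This proves the claim.
Just before the last raise, all points of $A$ therefore offered their budgets to $x$.
No insertion was possible, so these budgets summed to at most the price of $x$ at that moment.
Afterwards, $\alpha(A)$ grew by exactly $\delta$, and the price did not decrease by \Cref{lem:prices}.
\end{proof}

\begin{proof}[Proof of \Cref{thm:serve}]
Consider the final state, and let $N\subseteq V$ be the set of points not served by $S$.
Each $v\in N$ satisfies $\alpha(v)=\overline w(v)$ and $B_v\cap S=\emptyset$.
Writing $c_v\coloneqq\min\{1,y(B_v)\}$, we obtain
\begin{align*}
\overline w(N)+\beta(S)&\le\alpha(V)\\
&\le\sum_{v\in V}\overline w(v)(1-c_v)+\sum_{v\in V}\alpha(v)\,y(B_v)\\
&\le w(X)-m+\sum_{x\in F}y(x)\bigl(\theta(x)+\delta\bigr)\\
&\le w(X)-m+\beta(S)+\delta\rank(M).
\end{align*}
The first inequality is \Cref{lem:pay}.
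The second one uses $\alpha(v)\le\overline w(v)$ and $c_v\le y(B_v)$.
The third one follows from~\eqref{eq:filtered} and \Cref{lem:dual}.
The last one follows from \Cref{lem:prices} and $y(X)\le\rank(M)$.
As $\delta\rank(M)<1$ and all weights are integers, we conclude that $\overline w(N)\le w(X)-m$.
\end{proof}

\appendix

\section{Prices in matroids}\label{sec:prices}

\begin{proof}[Proof of \Cref{lem:prices}]
For $t\ge0$, let $S_t\coloneqq\{s\in S\colon\beta(s)>t\}$.
An element $x\in F\setminus S$ lies in $\spn(S_t)$ if and only if $S\cup\{x\}$ contains a circuit whose other elements all lie in $S_t$.
Hence, for every $x\in F$,
\begin{equation}\label{eq:span}
\theta(x)>t\iff x\in\spn(S_t).
\end{equation}

For monotonicity, it suffices to show that $\spn(S_t)$ never shrinks.
The set $S_t$ loses an element $s$ only if $\beta(s)>t$ and $s$ has the smallest bid on the circuit created by an insertion.
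In that case, all other elements of this circuit belong to the new set $S_t$, which therefore spans $s$.

Finally, by~\eqref{eq:span} and $y\in P(M)$,
\[
\sum_{x\in F}y(x)\theta(x)=\int_0^\infty y(\spn(S_t))\,dt\le\int_0^\infty|S_t|\,dt=\beta(S).\qedhere
\]
\end{proof}

\begin{thebibliography}{CLLW16}
\small

\bibitem[AVZ23]{AVZ23}
G.~Anegg, L.~Vargas Koch, and R.~Zenklusen.
A simple combinatorial algorithm for Robust Matroid Center.
In \emph{SOSA}, 2023. arXiv:2211.03601.

\bibitem[BCCN22]{BCCN22}
T.~Bajpai, D.~Chakrabarty, C.~Chekuri, and M.~Negahbani.
Revisiting Priority $k$-Center: Fairness and outliers.
arXiv:2103.03337. Preliminary version in \emph{ICALP}, 2021.

\bibitem[Ber88]{Ber88}
D.~P. Bertsekas.
The auction algorithm: A distributed relaxation method for the assignment problem.
\emph{Annals of Operations Research} 14, 1988.

\bibitem[BES75]{BES75}
B.~Bollob\'as, P.~Erd\H{o}s, and E.~Szemer\'edi.
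On complete subgraphs of $r$-chromatic graphs.
\emph{Discrete Mathematics} 13, 1975.

\bibitem[CGK16]{CGK16}
D.~Chakrabarty, P.~Goyal, and R.~Krishnaswamy.
The non-uniform $k$-center problem.
In \emph{ICALP}, 2016.

\bibitem[CK15]{CK15}
A.~Chakrabarti and S.~Kale.
Submodular maximization meets streaming: Matchings, matroids, and more.
\emph{Mathematical Programming} 154, 2015.

\bibitem[CLLW16]{CLLW16}
D.~Z. Chen, J.~Li, H.~Liang, and H.~Wang.
Matroid and knapsack center problems.
\emph{Algorithmica} 75, 2016.

\bibitem[CN19]{CN19}
D.~Chakrabarty and M.~Negahbani.
Generalized center problems with outliers.
\emph{ACM Transactions on Algorithms} 15, 2019.

\bibitem[CS24]{CS24}
C.~Chekuri and J.~Song.
Colorful Priority $k$-Supplier.
arXiv:2406.14984, 2024.

\bibitem[Hax01]{Hax01}
P.~E. Haxell.
A note on vertex list colouring.
\emph{Combinatorics, Probability and Computing} 10, 2001.

\bibitem[HPST19]{HPST19}
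D.~G. Harris, T.~Pensyl, A.~Srinivasan, and K.~Trinh.
A lottery model for center-type problems with outliers.
\emph{ACM Transactions on Algorithms} 15, 2019.

\bibitem[HS86]{HS86}
D.~S. Hochbaum and D.~B. Shmoys.
A unified approach to approximation algorithms for bottleneck problems.
\emph{Journal of the ACM} 33, 1986.

\bibitem[JV01]{JV01}
K.~Jain and V.~V. Vazirani.
Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation.
\emph{Journal of the ACM} 48, 2001.

\bibitem[Ple87]{Ple87}
J.~Plesn\'{\i}k.
A heuristic for the $p$-center problem in graphs.
\emph{Discrete Applied Mathematics} 17, 1987.

\bibitem[ST06]{ST06}
T.~Szab\'o and G.~Tardos.
Extremal problems for transversals in graphs with bounded degree.
\emph{Combinatorica} 26, 2006.

\end{thebibliography}

\end{document}
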